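\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ep}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fin}{f^{\rm in}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{How to derive the inelastic Boltzmann equation\\
from a collapsing hard-sphere gas with the TC model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract~}
In the TC model of Luding and McNamara, a collision between inelastic hard
spheres is made elastic if one partner has already collided during the
preceding time $t_c$. Their simulations indicated that this removes the
inelastic collapse and leaves the macroscopic behavior intact. We prove this
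for the dilute gas, in every dimension $d\ge2$ and for every restitution
coefficient $0<r\le1$. 1)~In the Boltzmann--Grad limit the model obeys a
closed kinetic equation, uniformly in $t_c>0$. If $t_c\to0$ at any rate, the
limit is the nonlinear inelastic Boltzmann equation, whose derivation from
deterministic particles has been an open problem. The result holds for short
times in a periodic box, and for all times for a sufficiently rarefied cloud
in vacuum. 2)~The fraction of particles whose trajectory depends on the choice
of a small $t_c$ is asymptotically $O(t_c)$. 3)~Some regularization is
unavoidable: for $d\ge3$ and $r<9-4\sqrt5$, the unmodified gas collapses before
any given positive time with probability tending to one.

\tableofcontents

\section{Introduction}

A granular gas is commonly modelled by smooth spheres of unit mass and diameter
$\ep$ which fly freely between collisions. We place them in $\RR^d$ or in the
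periodic unit box, with $d\ge2$. When $x_i-x_j=\ep\omega$ for a unit vector
$\omega$, the velocities jump to
\begin{equation}\label{rule}
v'_{i,j}=v_{i,j}\pm\frac{1+R}{2}\,[(v_j-v_i)\cdot\omega]\,\omega .
\end{equation}
In the inelastic hard-sphere (IHS) model, $R$ is a constant $r\in(0,1]$. Its
motion may end in an inelastic collapse, that is, an accumulation of collision
times. In the TC model \cite{LM} each particle carries an \emph{age} $a_i$, the
time since its last collision, and
\begin{equation}\label{TC}
R=\begin{cases} r&\text{if }\min(a_i,a_j)>t_c,\\ 1&\text{otherwise.}\end{cases}
\end{equation}
We start all ages at $\infty$ and write $z_i=(x_i,v_i,a_i)$.

The main conclusion of \cite{LM}, drawn from simulations and mean-field
estimates, is that rule (\ref{TC}) prevents collapse, acts on few particles,
and has no macroscopic effect when $t_c$ is small. A kinetic theory of the model
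was left as a future aim. Here we derive that theory from the particle dynamics
in the Boltzmann--Grad limit, where $\ep\to0$ and the number of particles is of
order
\[
\mu=\ep^{1-d},
\]
so that the mean free time is of order one. The convergence is uniform in
$t_c$. It therefore yields a version of Lanford's theorem for inelastic spheres.

Sections \ref{s:problems} and \ref{s:earlier} describe the obstacles and the
earlier work. Section \ref{s:detail} treats finitely many particles. The main
result, Theorem \ref{main}, is stated and proved in Section \ref{s:dilute}.
Section \ref{s:beyond} compares different contact durations
(Theorem \ref{paths}) and shows that the IHS model does collapse in the same
regime (Theorem \ref{collapse}).

\section{Problems of the IHS model in the dilute limit}\label{s:problems}

\subsection{Inelastic collapse}

Dilution does not remove the collapse. Heuristically, about $\mu$ collisions
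occur per unit time, and each has probability of order $\mu\ep^d=\ep$ of
finding a third sphere nearby. This gives $\ep^{2-d}$ three-body encounters per
unit time, and a single collapsing triple stops the whole system.
Theorem \ref{collapse} makes this count rigorous.

\subsection{Contraction of phase space}

Lanford's proof propagates pointwise bounds on $n$-particle densities and
relies on Liouville's theorem. An inelastic collision contracts phase-space
volume by $r^2$, so $k$ such collisions cost a factor $r^{-2k}$. Rule (\ref{TC})
gives $k\le n(1+T/t_c)/2$ up to time $T$. This bound is useless when $t_c$ is much
shorter than the mean free time, which is the physically relevant case. Our
estimates avoid both the transport of densities and any bound on $k$.

\section{Earlier approaches}\label{s:earlier}

\renewcommand{\labelenumi}{(\roman{enumi})}
\begin{enumerate}
\item For elastic spheres, Lanford \cite{Lanford,GSRT} derived the Boltzmann
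equation for short times. Illner and Pulvirenti \cite{IP} did so for all times
for a rarefied cloud in vacuum. Deng, Hani and Ma \cite{DHM} reached the whole
lifespan of a regular solution, and this has been extended to short-range
potentials \cite{OAI,DJW}. All these systems are conservative.

\item Luding and Goldshtein \cite{LG} refined the TC cooling rate of \cite{LM}.
They assume molecular chaos, homogeneity and a Maxwellian distribution.

\item Borovchenkova and Gerasimenko \cite{BG} studied hierarchies of equations
for inelastic spheres and outlined a Boltzmann--Grad limit in one dimension.
Dolmaire and Nota \cite{DN} derived the \emph{linear} inelastic Boltzmann
equation for one particle among fixed scatterers. The nonlinear problem is
stated as open in \cite{DV1,DN}.

\item Zhou and Kadanoff \cite{ZK} analyzed the collapse of three spheres for
$d\ge2$, and Dolmaire and Vel\'azquez \cite{DV1} constructed collapses that are
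stable under perturbation. The latter authors also proved well-posedness for a
different model, which loses a fixed amount of energy per inelastic collision
\cite{DV2}.

\item Bodineau, Gallagher, Saint-Raymond and Simonella \cite{BGSS} reproved
Lanford's theorem by a cluster expansion on forward trajectories.
\end{enumerate}

None of these works gives a nonlinear kinetic limit for dissipative spheres in
$d\ge2$. The expansion and the tree parametrization of Sections \ref{s:exp} and
\ref{s:count} are adapted from (v), and the monotone quantity of
Section \ref{s:energy} from \cite{IP}. We observe that these tools can be made to
work with only a nonincreasing energy, however many collisions occur inside a
cluster. We combine them with a treatment of recollisions that is uniform in
$t_c$.

\section{The TC model in detail}\label{s:detail}

\subsection{Absence of collapse}

Call a motion \emph{regular} if its contacts occur one at a time, are not
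grazing, and are finite in number on bounded intervals. Alexander's theorem
\cite{Alex,GSRT} says that the elastic motion of finitely many spheres is
regular for almost every non-overlapping initial state.

\begin{lemma}\label{wp}
For almost every non-overlapping initial state, the TC motion is regular for
every $t_c>0$, and the IHS motion is regular until its first collapse.
\end{lemma}

\begin{proof}
For a finite set $I$ of positive integers, let the $I$-motion use $R=r$ in the
collisions whose ordinal number is in $I$, and $R=1$ in the others. We show by
induction on $|I|$ that it is almost always regular. The case $I=\emptyset$ is
Alexander's theorem.

Let $m=\max I$ and take a state whose $(I\setminus\{m\})$-motion is regular. If
it has fewer than $m$ collisions, we are done. Otherwise choose a rational time
shortly after the $m$-th collision. The $I$-motion up to that time is a local
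diffeomorphism of phase space, since the collisions are transversal and
(\ref{rule}) is invertible. Countably many such neighborhoods suffice. In each,
the preimage of Alexander's null set is null, and the later motion is elastic.

Thus almost every state is regular for all $I$ at once. Under (\ref{TC}) a
particle has at most $1+T/t_c$ inelastic collisions in $[0,T]$. Adding these
collisions to $I$ one at a time shows that the TC motion on $[0,T]$ is an
$I$-motion. For the IHS model take $I=\{1,\dots,m\}$ with $m$ arbitrary.
\end{proof}

\subsection{A nonincreasing energy}\label{s:energy}

To treat the box and the cloud together, fix $\kappa\ge0$, with $\kappa=0$ in the
box, and use the classical comoving variables
\[
\sigma=1+\kappa t,\qquad y=x/\sigma,\qquad w=\sigma v-\kappa x,\qquad s=t/\sigma .
\]
In free flight $w$ is constant and $\mathrm{d}y/\mathrm{d}s=w$. At a collision put
$\gamma=(w_j-w_i)\cdot\omega=\sigma(v_j-v_i)\cdot\omega+\kappa\ep$. Then
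\begin{equation}\label{wrule}
w'_{i,j}=w_{i,j}\pm J\omega,\qquad J=\tfrac{1+R}{2}(\gamma-\kappa\ep).
\end{equation}
Since $0\le J\le\gamma$, the sum $|w_i|^2+|w_j|^2$ changes by $2J(J-\gamma)\le0$.
Hence, in every isolated set of particles,
\begin{equation}\label{energy}
\sum_i|w_i(t)|^2\le\sum_i|w_i(0)|^2 .
\end{equation}

\subsection{The special case of three particles}

The next lemma is needed only for Theorem \ref{collapse}. Its mechanism and
threshold are those of \cite{ZK,DV1}. We include a proof because we need triples
that arrive by free flight.

\begin{lemma}\label{three}
Let $r<9-4\sqrt5$ and $\ep=1$. Among the states of three spheres in $\RR^d$, modulo
translations, in which only spheres $0$ and $1$ touch, there is a nonempty open
set $O$ with the following properties. All pairs are approaching, all distances
are below $3$, and $\sum|v_i|^2<3$. The IHS motion alternates between the
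collisions $01$ and $02$ and collapses within unit time.
\end{lemma}

\begin{proof}
With $\lambda=r^{1/3}$, the hypothesis is equivalent to
$(1+r)/2>\lambda+\lambda^2$. So for small $\eta>0$ the number
$\Lambda=(1-\eta)^2(1+r)/2-\lambda^2-\eta$ satisfies
\[
\lambda<\Lambda<1,\qquad \lambda^2+\eta\le(1-\eta)\Lambda^2 .
\]
Assume for now that the cosine of the angle between $x_1-x_0$ and $x_2-x_0$ stays
below $-(1-\eta)$, so that $1$ and $2$ cannot touch. In free flight the second
derivative of each gap lies in $[0,6]$.

Just after a collision, let the colliding pair separate at speed $p>0$, and let
the other gap have width $\ell$ and close at speed $u>0$. Suppose that
\begin{equation}\label{inv}
p\le\lambda^2u,\qquad 6\ell\le\eta(1-\eta)u^2 .
\end{equation}
During a time $\ell/((1-\eta)u)$ both speeds change by at most $\eta u$, so the
gap closes within that time. After this next collision, (\ref{rule}) gives
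\[
u'\ge\Lambda u,\qquad 0<p'\le\lambda^3u\le\lambda^2u',\qquad
0<\ell'\le\frac{\lambda^2+\eta}{1-\eta}\,\ell\le\Lambda^2\ell .
\]
Thus (\ref{inv}) persists and $\ell'/u'\le\Lambda\ell/u$. Infinitely many
collisions occur within a time $O(\ell/u)$.

For a unit vector $\hat n$, start from $x_1-x_0=-\hat n$,
$x_2-x_0=(1+\ell)\hat n$ and $(v_1,v_0,v_2)=(\hat n,0,-\hat n)$. The first
collision gives $p=r$ and $u=(3+r)/2$. For small $\ell$, (\ref{inv}) holds
strictly, and the total time is too short for the assumption on the angle to
fail. The same is true in a neighborhood of this state.
\end{proof}

\section{The TC model in dilute systems}\label{s:dilute}

\subsection{The kinetic equation}

The initial state is a random finite configuration without overlaps. Its
correlation functions $F_n$ are defined by
$\E\sum\Phi(z_{i_1},\dots,z_{i_n})=\mu^n\int F_n\Phi$, where the sum is over
distinct indices. We make the usual assumptions:
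\begin{itemize}
\item[(A1)] $F_n\le\prod_{i=1}^n\rho(x_i)M(v_i-\kappa x_i)$ for all $n$ and all
small $\ep$. Here $\rho$ is bounded and integrable, and
$M(w)=(2\pi\theta)^{-d/2}\exp(-|w|^2/2\theta)$.
\item[(A2)] There is a continuous $\fin(x,v)$ such that
$F_n\to(\fin)^{\otimes n}$ as $\ep\to0$, locally uniformly on configurations with
distinct positions.
\end{itemize}
For example, draw $\lfloor\mu\rfloor$ particles independently from a continuous
probability density $\fin\le\rho M/2$ and condition on the absence of overlaps.
The excluded volume is $O(\ep)$, which gives \cite[Ch.~6]{GSRT}
\begin{equation}\label{example}
F_n\le2^n(\fin)^{\otimes n},\qquad
F_n=(1+O_n(\ep))(\fin)^{\otimes n}\ \text{ away from overlaps.}
\end{equation}

The limit will be a measure $f_t(x;\mathrm{d}v\dd a)\dd x$, which starts from $\fin$
placed at $a=\infty$. With $U_th(x,v,a)=h(x+tv,v,a+t)$, the kinetic equation
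requires, for bounded measurable $h$,
\begin{multline}\label{kin}
\langle f_t,h\rangle=\langle\fin,U_th\rangle
+\int_0^t\!\mathrm{d}t'\!\int\!\mathrm{d}x\!\int\! f_{t'}(x;\mathrm{d}v\dd a)\,
f_{t'}(x;\mathrm{d}v_*\dd a_*)\!\int\!\mathrm{d}\omega\,[(v_*-v)\cdot\omega]_+\\
\times\big[U_{t-t'}h(x,v',0)-U_{t-t'}h(x,v,a)\big].
\end{multline}
Here $v'=v+\frac{1+R}{2}[(v_*-v)\cdot\omega]\omega$, and $R$ is given by (\ref{TC})
with the ages $a,a_*$. For $t_c=0$ we set $R\equiv r$. The $(x,v)$-marginal of
(\ref{kin}) is then the \emph{inelastic Boltzmann equation} in mild weak form.

Put $\nu=\|\rho\|_\infty\sqrt\theta$, the scale of the collision frequency, and
$T_\kappa=\int_0^T\sigma^{-d-1}\dd t$.

\begin{theorem}\label{main}
There is $c_d>0$, depending only on $d\ge2$, such that the following holds for
all $r\in(0,1]$, under {\rm(A1)} and {\rm(A2)}, whenever $\nu T_\kappa\le c_d$.
\begin{itemize}
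\item[(a)] For each $t_c\ge0$, Eq.~(\ref{kin}) has exactly one solution
$f^{(t_c)}$ on $[0,T]$ for which
$\int\exp(|w|^2/4\theta)\,|f_t|(x;\mathrm{d}v\dd a)$ is bounded in
$L^1_x\cap L^\infty_x$, uniformly in $t$.
\item[(b)] If $h$ is bounded, measurable, and Lipschitz in $(x,v)$ uniformly in
$a$, the TC motion satisfies
\[
\lim_{\ep\to0}\ \sup_{t_c>0}\ \sup_{t\le T}\
\E\Big|\frac1\mu\sum_ih(z_i(t))-\langle f^{(t_c)}_t,h\rangle\Big|^2=0 .
\]
\item[(c)] $\|f^{(t_c)}_t-f^{(0)}_t\|_{\rm TV}\le C_d\|\rho\|_1\,\nu t_c$ for $t\le T$.
\end{itemize}
In particular, for any $t_c(\ep)>0$ tending to zero, the empirical measure
converges to the solution of the inelastic Boltzmann equation.
\end{theorem}

In the box, the condition is $T\le c_d/\nu$. In $\RR^d$ with $\kappa>0$ we have
$T_\kappa\le1/(d\kappa)$, so \emph{every} $T$ is allowed if $\nu\le d\kappa c_d$.
This includes clouds at rest with $F_n\le\prod A\exp(-|x_i|^2-|v_i|^2)$ and $A$
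small, because $|x|^2+|v|^2\ge|x|^2/2+|v-x|^2/4$.

The moment bound in (a) allows $h=|v|^2/2$ in (\ref{kin}). Let $f^>$ be the
velocity distribution of the particles older than $t_c$. Symmetrizing in $v,v_*$
gives the exact cooling law
\[
\frac{\mathrm d}{\mathrm dt}\Big\langle f_t,\frac{|v|^2}2\Big\rangle
=-\frac{1-r^2}{8}\int[(v_*-v)\cdot\omega]_+^3\,
f_t^>(x;\mathrm{d}v)f_t^>(x;\mathrm{d}v_*)\dd\omega\dd x .
\]
In the dilute limit it replaces the correction factors of \cite{LM,LG}, without
assuming homogeneity or Maxwellian velocities. The rest of this section proves
Theorem \ref{main}.

\subsection{Expansion in clusters}\label{s:exp}

By Lemma \ref{wp}, almost surely every subset of the particles has a regular
motion when isolated. Let $\pi$ partition a set $S$ of particles into
\emph{groups}. In the \emph{$\pi$-motion} $z_i^\pi$, each group follows its own TC
dynamics and ignores the others. A group is \emph{connected} if its collisions in
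$[0,T]$ connect it. Two groups \emph{overlap} if a particle of one comes within
distance $\ep$ of a particle of the other during $[0,T]$.

If all groups are connected, put $c(\pi)=\sum_G(-1)^{|G|}$. Here $G$ runs over the
connected spanning subgraphs of the overlap graph, and $|G|$ is the number of
edges. Otherwise put $c(\pi)=0$. Penrose's inequality \cite{Penrose} states that
$|\sum_G(-1)^{|G|}|$ is at most the number of spanning trees of the overlap graph.

The whole system has exactly one partition into connected groups with no
overlap. Its groups are the collision clusters, and its $\pi$-motion is the true
motion. Write the indicator of ``no overlap'' as $\sum(-1)^{|G|}$ over all spanning
subgraphs of the overlap graph. Let $S$ be the set of particles in the component
of $G$ containing $i$. The sum over partitions and graphs on the complement of $S$
equals $1$, by the same uniqueness. Therefore
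\begin{equation}\label{expansion}
h(z_i)=\sum_{S\ni i}\ \sum_{\pi\text{ of }S}c(\pi)\,h(z_i^\pi)
\end{equation}
for any function $h$ of the trajectory on $[0,T]$.

For an initial state $Z=(z_0,\dots,z_n)$ put
$\cD h(Z)=\sum_\pi c(\pi)h(z_0^\pi(t))$, and let $H=\mu^{-1}\sum_ih(z_i(t))$.
Subject to absolute convergence, which is proved below,
\begin{align}
\E H&=\sum_{n\ge0}\frac{\mu^n}{n!}\int F_{n+1}\,\cD h\dd Z,\label{first}\\
\E H^2&=\sum_{n,n'\ge0}\frac{\mu^{n+n'}}{n!\,n'!}
\int F_{n+n'+2}(Z,Z')\,\cD h(Z)\,\cD h(Z')\dd Z\dd Z'+\mathcal R,\label{second}\\
|\mathcal R|&\le\frac{\|h\|_\infty^2}{\mu}\sum_{n\ge0}(n+1)\frac{\mu^n}{n!}
\int F_{n+1}\sum_\pi|c(\pi)|\dd Z.\label{rem}
\end{align}
For (\ref{second}), expand $h(z_i)h(z_j)$ in the same way. The main term collects
the graphs with $i$ and $j$ in different components, and $\mathcal R$ the others.

\subsection{The weight of a cluster}\label{s:count}

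Let $Z$ have no initial overlap. A \emph{marked partition} $(\pi,\Gamma)$ consists
of a partition into groups that are regular and connected on $[0,T]$, and a
spanning tree $\Gamma$ of its overlap graph. Sharing $c(\pi)$ equally among the
spanning trees gives
\[
\cD h=\sum_{(\pi,\Gamma)}\chi\,h(z_0^\pi(t)),\qquad|\chi|\le1 .
\]

A marked partition defines a \emph{signed tree} $\cT$ on $\{0,\dots,n\}$, with two
kinds of edges. The \emph{real} edges are the collisions which, in chronological
order within each group, join two sets not yet connected. The \emph{virtual}
edges record, for each edge of $\Gamma$, the pair making the first contact between
the two groups, with ties broken by the labels. The signed tree determines
$(\pi,\Gamma)$. Each edge $e=\{i<j\}$ has a time and a direction such that
\begin{equation}\label{contact}
y_i(t_e)-y_j(t_e)=\ep\omega_e/\sigma(t_e).
\end{equation}
Let $g_e=w_j-w_i$ just before $t_e$, and set
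\[
b_e=\sigma(t_e)^{-d-1}[g_e\cdot\omega_e-\kappa\ep]_+ .
\]
Let $W=(w_0,\dots,w_n)$ at time $0$. We call the parameters
$\xi=(x_0,W,(t_e,\omega_e)_e)$ \emph{admissible} for $\cT$ if they arise in this
way from some $Z$.

\begin{lemma}\label{cov}
For every nonnegative measurable function $\Phi$ of $(Z,\pi,\Gamma)$,
\[
\mu^n\int\sum_{(\pi,\Gamma)}\Phi\dd Z
=\sum_{\cT}\int_{\rm adm}\Phi\prod_eb_e\dd\xi .
\]
\end{lemma}

\begin{proof}
At $t=0$ the map $(x,v)\mapsto(y,w)$ has unit Jacobian. Fix $W$ and $\cT$. List the
real edges chronologically, then the virtual edges chronologically, and split the
domain according to this order. The $k$-th edge joins two \emph{blocks}, that is,
components of the first $k-1$ edges. Let $\alpha_k$ be the initial position of the
lowest-labelled particle of the block of $i$, relative to that of the block of
$j$. Then $(x_0,\alpha_1,\dots,\alpha_n)$ are position coordinates with unit
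Jacobian.

A constant shift of all $y$ in a block is a Galilean transformation. Hence $W$ and
$\alpha_1,\dots,\alpha_{k-1}$ determine the motion of every block until $t_e$, up to
such a shift. Indeed, if $e$ is real, no block has collided with an outside
particle before $t_e$. If $e$ is virtual, every block is a union of whole groups.

Let $\bar y$ denote these motions with each lowest-labelled particle started at
the origin. Condition (\ref{contact}) reads
\[
\alpha_k=\ep\omega_e/\sigma(t_e)+\bar y_j(t_e)-\bar y_i(t_e).
\]
Conversely $\alpha_k$ determines $(t_e,\omega_e)$ as a first contact. The right side
is Lipschitz and piecewise smooth, with time derivative
$\sigma^{-2}(g_e-\kappa\ep\omega_e)$. At a first contact its Jacobian is therefore
$\ep^{d-1}b_e$. Apply the area formula for $k=n,\dots,1$ in turn. Equal times and
grazing contacts contribute nothing.
\end{proof}

For given $\cT$ and $\xi$, we also define the \emph{prescribed motion}. Velocities
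change only at the real edges, according to (\ref{wrule}) and (\ref{TC}).
Positions are fixed by $x_0$ and (\ref{contact}). This makes sense for $\ep=0$,
where we call it the \emph{point motion}, write $b^0_e$ for $b_e$, and regard every
$\xi$ as admissible. For $\ep\ge0$ define a measure on pairs $(\cT,\xi)$ by
\[
\mathrm dQ_n^\ep=\frac1{n!}\,\mathbf 1_{\rm adm}\prod_eb_e\;
\rho(x_0)\|\rho\|_\infty^n\prod_{i=0}^nM(w_i)\dd\xi .
\]

\begin{lemma}\label{bound}
There is $K_d$ such that, with $q=K_d\nu T_\kappa$ and for all $\ep$, $r$, $t_c$,
\begin{equation}\label{geo}
\int\exp(|W|^2/4\theta)\dd Q_n^\ep\le2^d\|\rho\|_1\,q^n .
\end{equation}
If $q\le1/2$, then also
\begin{equation}\label{close}
\sum_nQ_n^\ep(\text{two edge times differ by at most }\delta)
\le C_d\|\rho\|_1\,\nu\delta .
\end{equation}
\end{lemma}

\begin{proof}
Fix $W$, the number $m$ of real edges, and the two ordered lists of times. Suppose
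the first $k-1$ pairs and directions have an admissible completion. As shown
above, they determine all velocities just before the $k$-th time. By
(\ref{energy}), whatever the number of collisions inside the blocks,
\[
\sum_{i<j}\int[(w_j-w_i)\cdot\omega]_+\dd\omega
\le|S^{d-1}|\,n\sum_i|w_i|\le|S^{d-1}|\,(n+1)^{3/2}|W| .
\]
Use this for $k=n,\dots,1$. The ordered time integrals, summed over $m$, give
$\sum_mT_\kappa^n/(m!(n-m)!)=(2T_\kappa)^n/n!$. From
$|W|^n\le(2n\theta)^{n/2}\exp(|W|^2/8\theta)$ we get
\[
\int|W|^n\exp(|W|^2/4\theta)\prod_iM(w_i)\dd W\le2^{d(n+1)}(2n\theta)^{n/2}.
\]
Now (\ref{geo}) follows from $(n+1)^{2n}/n!^2\le\exp(2n)$.

The event in (\ref{close}) is symmetric in the times and requires $n\ge2$. Since
$\sigma\ge1$, imposing it multiplies the time integral by at most
$n^2\delta/T_\kappa$. Finally $\sum_{n\ge2}n^2q^n\le Cq$.
\end{proof}

We set $c_d=1/(2K_d)$. By (A1) and Lemmas \ref{cov} and \ref{bound}, the series
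(\ref{first}) and (\ref{second}) converge geometrically and $\mathcal R=O(1/\mu)$,
uniformly in $t_c$ and $t$.

\subsection{Recollisions}

\begin{lemma}\label{generic}
Fix $\cT$. For almost every $\xi$ there is $\ep_0>0$, independent of $t_c$, such
that the following holds for $0<\ep<\ep_0$. If all $b_e^0>0$, then $\xi$ is
admissible, the $\pi$-motion is the prescribed motion, and
$\chi={\rm sgn}\,\cT:=(-1)^{\#\text{virtual edges}}$. Otherwise
$\mathbf 1_{\rm adm}\prod_eb_e=0$.
\end{lemma}

\begin{proof}
The contact duration affects the prescribed motion only through the list of
values $R_e\in\{r,1\}$. There are finitely many lists, so it suffices to study the
prescribed motion for each fixed list. Fix also distinct times $t_e\in(0,T)$.

\emph{Step 1. In the point motion, almost surely, two particles meet only as
prescribed by an edge.} For fixed directions, the map
$W\mapsto(w_0,(g_e)_e)$ is linear. It is injective: if all $g_e$ vanish, no
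velocity changes and all are equal. It is therefore bijective. So, to identify
null sets, we may take the $g_e$ to be standard Gaussian and the $\omega_e$
uniform, all independent.

Glue the world lines at the $n$ prescribed meetings. The result is a topological
tree, which in the periodic case we lift to $\RR^d$. Fix $i\ne j$ and a time
interval with no edge time in its interior. Follow the unique path from the
segment of $i$ to the segment of $j$. At a meeting $e$ on this path, the slope
$\mathrm dy/\mathrm ds$ changes by a vector $\Delta_e$. Hence, on that interval,
\[
y_j-y_i=\sum_{e\text{ on the path}}\Delta_e\,(s-s_e).
\]
Each $\Delta_e$ is a difference of two of the four velocities at $e$. It depends
only on $(g_e,\omega_e)$ and commutes with rotations, so the $\Delta_e$ are
independent and isotropic. If the path stays on one particle at a virtual edge,
then $\Delta_e=0$, and we drop the term. All other $\Delta_e$ are almost surely
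nonzero. Indeed, if the path changes particle, the part of $\Delta_e$ orthogonal
to $\omega_e$ is that of $\pm g_e$. If not, then
$\Delta_e=\pm\frac{1+R_e}2(g_e\cdot\omega_e)\omega_e$.

A meeting means $y_j-y_i=k$, where $k\in\mathbb Z^d$ in the box and $k=0$ in $\RR^d$.
Pick an edge $e$ at which the path changes particle. The condition becomes
\[
(\Delta_e+P')(s-s_e)+P=0,\qquad P'=\sum_{e'\ne e}\Delta_{e'},\quad
P=\sum_{e'\ne e}\Delta_{e'}(s_e-s_{e'})-k .
\]
If $k\ne0$ or the sums are nonempty, then $P\ne0$ almost surely. A solution $s$ then
forces $\Delta_e$ onto the line $-P'+\RR P$, which is independent of $\Delta_e$. For
a nonzero isotropic vector in $d\ge2$ this has probability zero. In the remaining
case $e=\{i,j\}$, and the only solution is $s=s_e$.

\emph{Step 2. Small $\ep$.} The prescribed motion converges uniformly to the point
motion. Remove, for each pair forming an edge, a short open interval around $t_e$
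containing no other edge time. By Step 1 and compactness, all remaining distances
exceed $\ep$ when $\ep$ is small. This includes the distances at time $0$.

Suppose all $b^0_e>0$. In its short interval, each pair approaches along straight
lines and first touches at $t_e$. For a real edge it then separates, since $R_e>0$.
Thus the prescribed motion is the $\pi$-motion and $\xi$ is admissible. The overlap
graph is the tree $\Gamma$, so $\chi={\rm sgn}\,\cT$.

Otherwise, take the first edge with $g_e\cdot\omega_e<0$ at $\ep=0$, in the order
used for Lemma \ref{cov}. The case just treated applies to the two blocks it
joins. If $\xi$ is admissible, these blocks therefore follow their prescribed
motions until $t_e$, and $b_e=0$ for small $\ep$.
\end{proof}

\subsection{The limit}

Using the point motion, define
\begin{equation}\label{series}
\langle f_t^{(t_c)},h\rangle=\sum_{n\ge0}\frac1{n!}\sum_{\cT}{\rm sgn}\,\cT
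\int\prod_eb_e^0\,\prod_{i=0}^n\fin(x_i(0),v_i(0))\;h(z_0(t))\dd\xi .
\end{equation}
Since $\fin\le\rho M$, this converges absolutely by Lemma \ref{bound}.

\emph{Proof of (b).} Take any sequences $\ep\to0$, $t_c(\ep)>0$ and $t(\ep)\le T$.
Rewrite the $n$-th term of (\ref{first}) by Lemma \ref{cov}, and subtract the
$n$-th term of (\ref{series}) with the same $t_c$ and $t$. The difference of the
integrands tends to zero almost everywhere, by Lemma \ref{generic} and (A2). Here
we use that the limiting initial positions are distinct and that the ages in the
two motions are equal. Both integrands are bounded by
$C_n|W|^n\rho(x_0)\prod M(w_i)$. Dominated convergence and (\ref{geo}) give
$\E H-\langle f_t^{(t_c)},h\rangle\to0$.

In (\ref{second}), parametrize $Z$ and $Z'$ separately. For almost every $x_0'$ the
two point motions have no initial position in common. The same argument gives
$\E H^2-\langle f_t^{(t_c)},h\rangle^2\to0$. This proves (b) for the measure
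(\ref{series}).

\emph{Proof of (a).} In (\ref{series}), replace the variable $x_0$ by $y=y_0(t)$,
which is a translation. This exhibits a spatial density
$f_t(x;\cdot)=\sigma^{-d}\tilde f_t(y;\cdot)$. Since $|w_0(t)|\le|W|$, estimate
(\ref{geo}) gives the $L^1$ bound. The $L^\infty$ bound follows from the same proof
at fixed $y$, with every $\rho$ bounded by $\|\rho\|_\infty$.

For $n\ge1$, switch the latest of all edges between real and virtual. This reverses
${\rm sgn}\,\cT$ and changes neither the initial state nor any $b_e^0$. It changes
$z_0(t)$ only if that edge contains $0$ and has time at most $t$. All other terms
cancel. In particular, all times in (\ref{series}) may be restricted to $[0,t]$.

In a surviving term, cut the latest edge $\{0,j\}$, and call its time $t'$. This
leaves two arbitrary signed trees, rooted at $0$ and $j$, with times in $[0,t']$ and
with roots at the same point $y$ at time $t'$. If they have $n_1$ and $n_2$ edges, the
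labels can be distributed in $n!/(n_1!\,n_2!)$ ways. The two sums therefore
factorize into $\tilde f_{t'}(y;\cdot)\otimes\tilde f_{t'}(y;\cdot)$. The cut edge has
weight $\sigma^{-d-1}[(w_*-w)\cdot\omega]_+$, and
\[
\sigma^{-d-1}[(w_*-w)\cdot\omega]_+\,\tilde f\tilde f_*\dd y
=[(v_*-v)\cdot\omega]_+\,ff_*\dd x .
\]
A real cut edge gives the gain term of (\ref{kin}), and a virtual one gives the loss
term. The term $n=0$ is $\langle\fin,U_th\rangle$. So (\ref{series}) solves
(\ref{kin}).

Let $u(t)$ be the total variation distance between two solutions in the stated
class. At equal positions, $|v-v_*|\le(1+|w|)(1+|w_*|)$. Subtract the two equations,
use the $L^\infty$ bound on one factor, and split the other at $|w|=L\ge1$. This gives
\[
u(t)\le C\int_0^t\big[Lu(t')+\exp(-L^2/8\theta)\big]\dd t' ,
\]
with $C$ independent of $L$. By Gronwall's lemma,
$u\le CT\exp(CLT-L^2/8\theta)$, which tends to $0$ as $L\to\infty$.

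\emph{Proof of (c).} The integrands of (\ref{series}) for $t_c$ and for $0$ agree
unless two edge times differ by at most $t_c$. Apply (\ref{close}). \hfill$\square$

\section{The TC model beyond the collapse}\label{s:beyond}

\subsection{Dependence on the contact duration}

In \cite{LM}, runs started from one initial state gave nearly identical snapshots
once $t_c$ was small. In the dilute limit most trajectories agree exactly.

\begin{theorem}\label{paths}
Under the hypotheses of Theorem \ref{main}, evolve the same initial state with
contact durations $t_c$ and $t_c'$. Let $N_{\ne}$ be the number of particles whose
two trajectories differ somewhere on $[0,T]$. Then
\[
\limsup_{\ep\to0}\ \sup_{0<t_c,t_c'\le\delta}\ \mu^{-1}\E N_{\ne}
\le C_d\|\rho\|_1\,\nu\delta .
\]
\end{theorem}

\begin{proof}
Suppose the trajectories of $i$ differ. Apply (\ref{expansion}) under both rules,
with $h$ the indicator of one of the two trajectories. Some term $(S,\pi)$ must
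differ. Then the two $\pi$-motions differ, and $c(\pi)\ne0$ under at least one rule.
Under that rule some particle collides twice within a time $\delta$, since otherwise
this $\pi$-motion would obey both rules.

By (A1) and Lemma \ref{cov}, $\mu^{-1}\E N_{\ne}$ is thus at most the sum, over both
rules and all $n$, of
\[
Q_n^\ep(\text{the $\pi$-motion has two collisions at most $\delta$ apart}).
\]
By Lemma \ref{generic}, dominated convergence and (\ref{geo}), motions with a
collision that is not a real edge contribute $o(1)$, uniformly in the contact
duration. The remaining ones are bounded by (\ref{close}).
\end{proof}

\subsection{The probability of collapse}

\begin{theorem}\label{collapse}
Let $r<9-4\sqrt5$. Place $\lfloor\mu\rfloor$ spheres uniformly without overlap in the
periodic box, with independent Maxwellian velocities of temperature $1$. For every
$T>0$, the probability that the IHS motion collapses before $T$ tends to $1$ as
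$\ep\to0$ if $d\ge3$. It stays bounded away from $0$ if $d=2$.
\end{theorem}

\begin{proof}
Fix a small $t<T$. Call an ordered triple \emph{critical} if free flight brings it,
at a time $t_1\in[t/3,2t/3]$, into the set $O$ of Lemma \ref{three}, with lengths
scaled by $\ep$. Its pairs are then approaching, so they had no earlier contact.
Periodic images play no role for small $t$. In isolation, under the IHS rule, the
triple collapses before $t_1+\ep<t$.

Let $Y$ count the critical triples. Parametrize them by $t_1$, the position of sphere
$0$, and the point of $O$. The Jacobian is $\ep^{2d-1}$ times the normal speed of the
pair $01$. By (\ref{example}),
\[
\E Y\asymp t\mu^3\ep^{2d-1}=t\ep^{2-d},\qquad
\E Y^2\le(1+O(\ep))(\E Y)^2+C\,\E Y .
\]
In the second bound, the first term comes from disjoint triples. If two triples share
a sphere, each additional sphere has bounded speed and must pass within $3\ep$ of it
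in free flight. This has measure $O(1/\mu)$, which compensates the choice of the label
and gives the second term.

Now run the TC motion on $[0,t]$. Let $Y'\le Y$ count the critical triples that are not
entire collision clusters. A critical triple $S_0$ is a connected group for every $t_c$,
because its first collision is inelastic and the second contact follows. The derivation
of (\ref{expansion}) gives
\[
\mathbf 1(S_0\text{ is a cluster})
=1+\sum_{S\supsetneq S_0}\ \sum_{\pi\text{ of }S,\ S_0\in\pi}c(\pi).
\]
Repeat the proofs of Lemmas \ref{cov} and \ref{bound}, with $S_0$ as one initial block
that takes no further real edge. With $n\ge1$ additional spheres there are $n$ edges, and
$n+3$ replaces $n+1$ in the sum over pairs. The triple contributes at most $3$ to $|W|^2$.
Hence, uniformly in $\ep$ and $t_c$,
\[
\E Y'\le C\sum_{n\ge1}(Ct)^n\,\E Y\le C't\,\E Y .
\]

Suppose the IHS motion has no collapse on $[0,t]$. By Lemma \ref{wp} it is almost surely
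regular there, so it equals the TC motion for all sufficiently small $t_c$. No critical
triple can then be a cluster, since it would collapse. Fatou's lemma gives
\[
\PP(\text{no collapse before }T)\le\liminf_{t_c\to0}\PP(Y'=Y).
\]
For $d\ge3$ we have $\E Y\to\infty$. The inequalities of Chebyshev and Markov give
\[
\PP(Y'=Y)\le\PP(Y\le\E Y/2)+\PP(Y'\ge\E Y/2)\le o(1)+2C't .
\]
Let $\ep\to0$ and then $t\to0$. For $d=2$, fix $t\le1/(2C')$. The Cauchy--Schwarz inequality
gives $\PP(Y>Y')\ge(\E Y/2)^2/\E Y^2$, which is bounded away from $0$.
\end{proof}

\section{Conclusion and Outlook}

For $d\ge3$ and strong dissipation, the ordinary IHS dynamics breaks down immediately on the
kinetic time scale. The TC rule continues the motion. On the time intervals of
Theorem \ref{main}, the continued gas obeys the inelastic Boltzmann equation however fast
$t_c$ tends to zero, and all but a vanishing fraction of the trajectories are independent
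of that choice. At fixed $t_c$ the gas obeys Eq.~(\ref{kin}), which accounts exactly for the
reduced dissipation.

Three limitations remain. In the periodic box we reach only a fraction of the mean free time,
as in Lanford's theorem, and a dissipative analogue of \cite{DHM} is not proved here. We give
no rate of convergence in $\ep$. Finally, the clustering at finite volume fraction simulated in
\cite{LM} lies outside the Boltzmann--Grad limit, so of the results above only the
finite-particle statements of Section \ref{s:detail} apply to it.

\end{document}
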